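\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}

\begin{document}

\title{Heffter Arrays with Prescribed Empty Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Heffter array with $m$ filled cells has zero row and column sums and represents each pair $\{g,-g\}$ of nonzero elements of $\Z_{2m+1}$ once. Equivalently, it is a current assignment on a bipartite graph. The known constructions choose the empty cells to suit the construction. Here the empty cells are given in advance, and the graph need not be bipartite.

We prove that every 9-edge-connected graph with $n$ vertices and $m$ edges, $m$ large, has a current assignment over every abelian group of order $2m+1$. The number of assignments is $(1+o(1))2^m m!/(2m+1)^{n-1}$. We also settle the integer problem for all graphs of average degree at least a constant times $(\log m)^5$. The only obstructions are an edge cut of size 1 or 2, and being bipartite with $m\equiv1,2\pmod 4$.
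\end{abstract}

\section{Introduction and some examples}

Let $\Gamma$ be an abelian group of order $2m+1$, and let $S$ be a set of $m$ cells of a rectangular array. A {\em Heffter array over $\Gamma$ with skeleton $S$} is a filling of $S$ with elements of $\Gamma$ such that
\begin{enumerate}
\item for each $g\neq0$, exactly one cell contains $g$ or $-g$, and
\item each row and each column has sum $0$.
\end{enumerate}
In an {\em integer} Heffter array the entries are integers with absolute values $1,\dots,m$, and the sums vanish in $\Z$. Archdeacon \cite{A} introduced these arrays, over $\Z_{2m+1}$ and with constant row and column sizes, in order to construct face 2-colorable embeddings of $K_{2m+1}$.

The existence problem has been studied one parameter set at a time. Write $H(r;k)$ for an $r\times r$ Heffter array with $k$ entries in each line. Archdeacon, Dinitz, Donovan and Yaz{\i}c{\i} \cite{ADDY} constructed integer $H(r;k)$ for most pairs with $3\le k\le r$ and $rk\equiv0,3\pmod4$, and Dinitz and Wanless \cite{DW} supplied the rest. Non-integer square arrays are treated in \cite{CDDY}, arrays without empty cells in \cite{ABD}, and many rectangular arrays in \cite{MP,PT}. Lower bounds on the number of certain $H(r;k)$ are given in \cite{CDY}. See \cite{PD} for a survey and \cite{PY} for recent work. In all of these constructions the skeleton has a special form, usually a union of diagonals or blocks. We ask which skeletons are possible, and how many arrays each one carries.

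This is a question about graphs. Our graphs may have parallel edges, and each edge has a fixed reference orientation. For a function $x$ on the edges put
$$\partial x(v)=\sum_{e\text{ leaving }v}x_e-\sum_{e\text{ entering }v}x_e,
\qquad \partial x(U)=\sum_{v\in U}\partial x(v).$$
We call $x$ a {\em flow} if $\partial x=0$. We call it {\em rainbow} if its values are nonzero and $x_e\ne\pm x_f$ whenever $e\neq f$. Let $G$ have $m$ edges. A {\em current assignment} on $G$ over a group $\Gamma$ of order $2m+1$ is a rainbow flow with values in $\Gamma$. An {\em integer-current assignment} is an integer flow with absolute values $1,\dots,m$.

The {\em graph of a skeleton} has the rows and columns as vertices, and an edge from row $i$ to column $j$ for each cell $(i,j)$ of the skeleton. As observed in \cite{A,ADDY}, its current assignments are exactly the Heffter arrays with that skeleton. Current assignments are the main tool in the proof of the Map Color Theorem \cite{R}, where they are found by hand on ladder-like graphs. Graphs with an integer-current assignment were named {\em conservative} by Bange, Barkauskas and Slater \cite{BBS}, who showed that $K_n$ ($n\ge4$) and several other families have this property.

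Write $\delta(U)$ for the set of edges with exactly one end in $U$, and $d_G(U)$ for its size. The sets $\delta(U)$ are the {\em cuts} of $G$. There are two well-known necessary conditions.

\begin{lemma}\label{necessary}
A graph with a rainbow flow has no cut of size $1$ or $2$. A bipartite graph with $m$ edges and an integer-current assignment has $m\equiv0,3\pmod4$.
\end{lemma}

\begin{proof}
The number $\partial x(U)$ is a signed sum of the values on $\delta(U)$, and it is $0$ for a flow. This gives the first claim. Taking $U$ to be one side of a bipartition shows that $1+\dots+m$ is even.
\end{proof}

\begin{example}\rm
The array on the left is an integer Heffter array with lines of different sizes. It comes from the array $B(0,0)$ of \cite{ADDY} by lowering every absolute value by one. The skeleton on the right has the shape of an $H(6;3)$ but carries no Heffter array, since the two starred cells form a cut.
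\end{example}
$$
\begin{array}{|r|r|r|r|}\hline
 &-1&-2&3\\ \hline
-4&5&6&-7\\ \hline
-8&9&10&-11\\ \hline
12&-13&-14&15\\ \hline
\end{array}
\hspace{1in}
\begin{array}{|c|c|c|c|c|c|}\hline
\bullet&\bullet&\bullet&&&\\ \hline
\bullet&\bullet&\bullet&&&\\ \hline
\bullet&\bullet&&*&&\\ \hline
&&*&&\bullet&\bullet\\ \hline
&&&\bullet&\bullet&\bullet\\ \hline
&&&\bullet&\bullet&\bullet\\ \hline
\end{array}
$$

Our first theorem shows that a fixed amount of edge-connectivity is enough, whatever the graph and whatever the group. It allows graphs of bounded degree and large girth, which contain none of the small blocks used in direct constructions.

\begin{theorem}\label{main}
Let $G$ be a $9$-edge-connected graph with $n\ge2$ vertices and $m$ edges, and let $\Gamma$ be an abelian group of order $2m+1$. For every $\beta:V(G)\to\Gamma$ with $\sum_v\beta(v)=0$, the number of rainbow functions $x:E(G)\to\Gamma$ with $\partial x=\beta$ is
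$$\bigl(1+O(m^{-1/5})\bigr)\,\frac{2^m\,m!}{(2m+1)^{n-1}},$$
where the implied constant is absolute. In particular, there is an absolute constant $m_0$ such that $G$ has a current assignment over $\Gamma$ whenever $m\ge m_0$.
\end{theorem}

Our second theorem shows that the conditions of Lemma \ref{necessary} are sufficient once the average degree is polylogarithmic.

\begin{theorem}\label{integer}
There is an absolute constant $C$ with the following property. Let $G$ be a loopless graph with $n$ vertices and $m\geq 2$ edges, where $m\ge Cn(\log_2m)^5$.
\begin{enumerate}
\item[(a)] $G$ has an integer-current assignment if and only if it has no cut of size $1$ or $2$, and it is not a bipartite graph with $m\equiv1,2\pmod4$.
\item[(b)] $G$ has a current assignment over $\Z_{2m+1}$ if and only if it has no cut of size $1$ or $2$.
\end{enumerate}
\end{theorem}

Section \ref{s2} proves Theorem \ref{main} by Fourier analysis and applies it to arrays and embeddings. Section \ref{s3} constructs rainbow flows across small cuts when spare values are available. This is used in Section \ref{s4} to prove Theorem \ref{integer}. Section \ref{s5} collects the results and describes what remains open.

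\section{Graphs of edge-connectivity at least nine}\label{s2}

In this section $\Gamma$ is an abelian group of order $2m+1$, $E$ is a set of size $m$, and $m$ is sufficiently large. There are $2^mm!$ rainbow functions $E\to\Gamma$. Let $X$ be one of them chosen uniformly at random. For a vector $\chi=(\chi_e)_{e\in E}$ of characters of $\Gamma$ put
$$F(\chi)=\mathbb{E}\prod_{e\in E}\chi_e(X_e).$$
We bound $F(\chi)$ in terms of an entropy of $\chi$, and then use spanning trees to count the relevant vectors of each entropy.

\subsection{The weight of a vector of characters}

Since $|\Gamma|$ is odd, the nontrivial characters form $m$ conjugate pairs $\{\eta_i,\bar\eta_i\}$, $1\le i\le m$. Let $y=(y_e)$ be a vector of $k$ characters. Let $a_0$ be the number of trivial entries and let $a_i$ be the number of entries in $\{\eta_i,\bar\eta_i\}$. We call $(a_0,\dots,a_m)$ the {\em type} of $y$. Let $p_y$ be the probability distribution that gives mass $a_0/k$ to the trivial character, and mass $a_i/2k$ to each of $\eta_i$ and $\bar\eta_i$. The {\em weight} of $y$ is
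\begin{equation}\label{weight}
W(y)=\prod_e\frac1{p_y(y_e)}=\Bigl(\frac k{a_0}\Bigr)^{a_0}\prod_{i\ge1}\Bigl(\frac{2k}{a_i}\Bigr)^{a_i}.
\end{equation}
Here and below, factors with $a_i=0$ are omitted.

\begin{lemma}\label{gibbs}
\begin{enumerate}
\item[(a)] If $p$ is a probability distribution on the characters with $p(\eta)=p(\bar\eta)$ for all $\eta$, then $W(y)\le\prod_e1/p(y_e)$.
\item[(b)] At most $W(y)$ vectors have the same type as $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The average over $e$ of $p(y_e)/p_y(y_e)$ equals the $p$-measure of the support of $p_y$, so it is at most 1. The AM--GM inequality now gives (a). For (b), draw $k$ characters independently from $p_y$. Each vector of the same type as $y$ appears with probability $1/W(y)$.
\end{proof}

\begin{lemma}\label{sum}
If $m/20\le k\le m$, then $\sum_yW(y)^{-11/5}=O(m^{-1/5})$, where $y$ runs over the vectors of $k$ characters that are not all trivial.
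\end{lemma}

\begin{proof}
Group the vectors by type and apply Lemma \ref{gibbs}(b). The sum is then at most the sum of $W^{-6/5}$ over the types with $a_0<k$. A type is determined by $a_1,\dots,a_m$, and the first factor in (\ref{weight}) is at least 1. Hence the sum is at most
$$(1+\tau)^m-1,\qquad\text{where}\quad\tau=\sum_{a=1}^k\Bigl(\frac a{2k}\Bigr)^{6a/5}.$$
The term $a=1$ of $\tau$ is at most $k^{-6/5}$. A term with $2\le a\le\sqrt k$ is at most $k^{-3a/5}$, and a term with $a>\sqrt k$ is at most $2^{-a}$. So $\tau=O(m^{-6/5})$, and the lemma follows.
\end{proof}

The next lemma is a signed version of the square-root cancellation bound that Eberhard, Manners and Mrazovi\'c \cite{EMM} proved for random bijections. The idea of reading off a coefficient from a product of linear forms, and bounding the product by AM--GM, is theirs.

\begin{lemma}\label{fourier}
For every $\chi$ we have $|F(\chi)|\le2\,W(\chi)^{-22/45}$.
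\end{lemma}

\begin{proof}
Let $\chi$ have type $(a_0,\dots,a_m)$ and put $s=m-a_0$. Choose one element $g_j$ from each of the $m$ pairs $\{g,-g\}$ of nonzero elements. Averaging over the signs of $X$ gives
$$F(\chi)=\frac1{m!}\sum_\pi\prod_{e\in E}\operatorname{Re}\chi_e(g_{\pi(e)}),$$
where $\pi$ runs over the bijections $E\to\{1,\dots,m\}$.

Put $\varphi_0=1$ and $\varphi_i=\sqrt2\operatorname{Re}\eta_i$. These functions are even, and they are orthonormal for the uniform probability measure on $\Gamma$. For complex variables $z_i$ let $\psi=\sum_iz_i\varphi_i$. In the polynomial $Q(z)=\prod_{j=1}^m\psi(g_j)$, the coefficient of $\prod_iz_i^{a_i}$ is
$$2^{s/2}\,\frac{m!}{\prod_ia_i!}\,F(\chi),$$
because each assignment of indices $i$ to the points $g_j$ with multiplicities $a_i$ comes from $\prod_ia_i!$ bijections $\pi$.

Suppose that $|z_i|^2=a_i/m$ for all $i$. Then $\sum_i|z_i|^2=1$, and so
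$$\sum_{j=1}^m|\psi(g_j)|^2\le\frac12\sum_{g\in\Gamma}|\psi(g)|^2=\frac{2m+1}2.$$
By AM--GM, $|Q(z)|\le(1+\frac1{2m})^{m/2}\le\exp(1/4)$. Cauchy's estimate for the coefficient therefore gives
$$|F(\chi)|\le\exp(1/4)\,2^{-s/2}\,\frac{\prod_ia_i!}{m!}\prod_i\Bigl(\frac m{a_i}\Bigr)^{a_i/2}.$$
Now use $a!\le3\sqrt a\,a^a\exp(-a)$ for $a\geq1$, and $m!\ge2\sqrt m\,m^m\exp(-m)$. Since $\sqrt{a_0}\le\sqrt m$ and $\frac32\exp(1/4)<2$, we obtain
$$|F(\chi)|\le2\,W(\chi)^{-1/2}\prod_{i\ge1}3\sqrt{a_i}.$$

Finally, $3\sqrt a\le(2m/a)^{a/90}$ for $1\le a\le m$. Indeed, the right side is at least $m^{a/180}\ge3^a$ if $a\le\sqrt m$, and it is at least $2^{a/90}$ if $a>\sqrt m$. The last product is thus at most $W(\chi)^{1/90}$, and $\frac12-\frac1{90}=\frac{22}{45}$.
\end{proof}

\subsection{Counting current assignments}

We prove the count for a general system of linear conditions. The comparison of weights in the proof is in the spirit of Shearer's entropy inequality \cite{CGFS}. For $E'\subseteq E$, regard $\Gamma^{E'}$ as the subgroup of $\Gamma^E$ consisting of the functions that vanish outside $E'$.

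\begin{theorem}\label{linear}
Let $\Phi:\Gamma^E\to\Delta$ be a homomorphism of abelian groups. Suppose that $E$ has subsets $E_1,\dots,E_9$ of equal size such that each element lies in at most two of them and $\Phi(\Gamma^{E_i})=\Delta$ for all $i$. Then for every $\beta\in\Delta$,
$$\Pr\bigl(\Phi(X)=\beta\bigr)=\frac{1+O(m^{-1/5})}{|\Delta|}.$$
\end{theorem}

\begin{proof}
If $|E_i|<m/18$, then more than half of the elements lie in no $E_i$, and we share these out as evenly as possible. So we may assume that $|E_i|\ge m/20$ for all $i$.

For a character $\theta$ of $\Delta$, write the character $\theta\circ\Phi$ of $\Gamma^E$ as a vector $\chi^\theta$. By Fourier inversion,
$$\Bigl|\,|\Delta|\Pr\bigl(\Phi(X)=\beta\bigr)-1\Bigr|\le\sum_{\theta\ne1}|F(\chi^\theta)|.$$
Fix $\theta\neq1$ and put $\chi=\chi^\theta$. By Lemma \ref{gibbs}(a) with $p=p_\chi$,
$$\prod_{i=1}^9W(\chi|_{E_i})\le\prod_{i=1}^9\prod_{e\in E_i}\frac1{p_\chi(\chi_e)}\le W(\chi)^2.$$
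Hence $W(\chi|_{E_i})\le W(\chi)^{2/9}$ for some $i$. Since $\frac{22}{45}\cdot\frac92=\frac{11}5$, Lemma \ref{fourier} gives
$$|F(\chi^\theta)|\le2\sum_{i=1}^9W(\chi^\theta|_{E_i})^{-11/5}.$$
For each $i$, the homomorphism $\theta\mapsto\chi^\theta|_{E_i}$ is injective, because $\Phi(\Gamma^{E_i})=\Delta$. Summing over $\theta\ne1$ and applying Lemma \ref{sum} to each $E_i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $m$ is large, by adjusting the implied constant. Nash-Williams \cite{NW} and Tutte \cite{T61} proved that a $2k$-edge-connected graph has $k$ edge-disjoint spanning trees. Apply this with $k=9$ to the graph obtained by doubling every edge of $G$. We get nine spanning trees of $G$, with edge sets $E_1,\dots,E_9$, such that no edge lies in more than two of them.

Let $\Delta$ be the group of functions $V(G)\to\Gamma$ with sum 0, so that $|\Delta|=(2m+1)^{n-1}$. Every member of $\Delta$ equals $\partial x$ for some $x$ supported on a given spanning tree, as one sees by removing leaves one at a time. Now apply Theorem \ref{linear} with $\Phi=\partial$.
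\end{proof}

In particular, every large skeleton whose graph is 9-edge-connected carries Heffter arrays. We record the count for the two most studied skeletons.

\begin{corollary}\label{count}
\begin{enumerate}
\item[(a)] For $r,c\ge9$, the number of $r\times c$ Heffter arrays over $\Z_{2rc+1}$ without empty cells is asymptotic to $2^{rc}(rc)!/(2rc+1)^{r+c-1}$ as $rc\to\infty$.
\item[(b)] For $9\le k\le r$, the number of $H(r;k)$ that fill $k$ given cyclically consecutive diagonals is asymptotic to $2^{rk}(rk)!/(2rk+1)^{2r-1}$ as $r\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
The graph $K_{r,c}$ has edge-connectivity $\min(r,c)$. The graph in (b) is simple, connected, $k$-regular and vertex-transitive, so it is $k$-edge-connected by a theorem of Mader \cite{M}.
\end{proof}

The standard current graph construction \cite{GA,A} turns these assignments into embeddings.

\begin{corollary}\label{embed}
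Let $G$ and $\Gamma$ be as in Theorem \ref{main}, with $m\ge m_0$ and $m-n$ odd. Then the complete graph on $\Gamma$ has a translation-invariant orientable embedding whose faces consist of $2m+1$ faces of length $\deg(v)$ for each vertex $v$ of $G$. If $G$ is bipartite, then its bipartition gives a proper $2$-coloring of the faces.
\end{corollary}

\begin{proof}
Every 4-edge-connected graph with $m-n$ odd has an orientable embedding with one face \cite{J,X}. Take such an embedding of $G$, and let $\rho$ send each arc to the next arc with the same tail. Use a current assignment to identify the $2m$ arcs with the nonzero elements of $\Gamma$, so that reversing an arc negates it. As there is one face, the permutation $a\mapsto\rho(-a)$ is a single cycle.

For each $g\in\Gamma$ and each vertex with outgoing arcs $a_1,\dots,a_d$ in the order given by $\rho$, attach a disc along the closed walk $g,\,g+a_1,\,g+a_1+a_2,\dots$. Each directed edge of the complete graph lies on exactly one of these walks. The walk that enters $g$ from $g+a$ leaves towards $g+\rho(-a)$, so the discs form a single cycle around $g$. We therefore have an orientable surface. The two faces on the edge $\{g,g+a\}$ come from the two ends of the arc $a$, which proves the last claim.
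\end{proof}

\section{Rainbow flows across small cuts}\label{s3}

Cuts of size 3 cause no difficulty if there are enough values to choose from.

\begin{lemma}\label{sparse}
Let $G$ be a graph with $M\ge1$ edges and no cut of size $1$ or $2$. Put $\ell=2\log_2M+2$. If $q>3\ell M$ is odd, then $G$ has a rainbow flow with values in $\Z_q$.
\end{lemma}

\begin{proof}
Contracting edges creates no new cuts. So every contraction of $G$ that has an edge either has a loop, or has all its nonzero degrees at least 3. In the second case it has at most $M$ non-isolated vertices, and breadth-first search finds a cycle of length at most $\ell$. We can therefore partition $E(G)$ into sets $C_1,\dots,C_r$ of size at most $\ell$, where $C_i$ is a cycle, possibly a loop, of $G_i=G/(C_1\cup\dots\cup C_{i-1})$.

Extend $C_i$ to a cycle of $G$ using edges of $C_1\cup\dots\cup C_{i-1}$, and let $f_i$ be a flow of value $\pm1$ around this cycle. A flow supported on $C_1\cup\dots\cup C_i$ induces a flow on $G_i$, and so it agrees on $C_i$ with a multiple of $f_i$. By induction, every integer flow has the form $x=\sum_it_if_i$.

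Regard $x_e$ and $x_e\pm x_f$, for $e\ne f$, as linear forms in $t_1,\dots,t_r$. Their coefficients lie in $\{0,\pm1,\pm2\}$. None of these forms is identically zero. Otherwise $e$ would lie on no cycle, or every cycle through $e$ would contain $f$, and either alternative gives a cut of size 1 or 2. Define the {\em index} of a form to be the least $i$ for which $t_i$ has a nonzero coefficient.

If $e\in C_i$, then $x_e$ has index $i$, and so does $x_e\pm x_f$ for $f\in C_j$ with $j>i$. Thus a form of index $i$ either involves an edge of $C_i$, or involves two edges from the same $C_j$. Up to sign, there are at most $2\ell M$ forms of the first kind and at most $\ell M$ of the second.

Choose $t_r,t_{r-1},\dots,t_1\in\Z_q$ in this order. Since $q$ is odd, each form of index $i$ vanishes for exactly one choice of $t_i$. At most $3\ell M<q$ choices are excluded at each step, so we can make all the forms nonzero.
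\end{proof}

We combine this with Tutte's lifting theorem \cite{T49}: every flow with values in $\Z_q$ is the reduction of an integer flow whose values have absolute value less than $q$.

\begin{corollary}\label{lift}
Let $G$ have no cut of size $1$ or $2$, and let $R$ be a set of $M\ge1$ edges of $G$. Then $G$ has an integer flow $y$ that is rainbow on $R$ and satisfies $|y_e|\le 6M(\log_2M+1)+1$ on every edge of $G$.
\end{corollary}

\begin{proof}
Let $q$ be the least odd integer greater than $3\ell M$. Contract all edges outside $R$ and apply Lemma \ref{sparse}. Extend the resulting flow to $G$, using spanning trees of the contracted components, and then lift it to the integers.
\end{proof}

\section{Integer-current assignments}\label{s4}

Both parts of Theorem \ref{integer} follow from the next statement.

\begin{proposition}\label{labels}
Let $G$ be as in Theorem \ref{integer}, with no cut of size $1$ or $2$. Let $T$ be $\{1,\dots,m\}$ or $\{1,\dots,m-1,m+1\}$, and let $\sigma$ be the sum of the elements of $T$. If $\sigma$ is even or $G$ is not bipartite, then $G$ has an integer flow whose set of absolute values is $T$.
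\end{proposition}

The proof occupies the rest of this section. Its basic move is to exchange two entries in one line of an array, as in the proof of \cite[Theorem 2.1]{ADDY}. We prepare many such exchanges, with all powers of 2 as differences. We then fill the other edges with random signs and remove the resulting error one binary digit at a time.

We use the Chernoff and Hoeffding inequalities, together with the following results.
\begin{enumerate}
\item[(K)] (Karger and Stein \cite{KS}.) In a $k$-edge-connected graph with $n$ vertices, at most $n^{2t}$ nonempty cuts have size at most $tk$, for each $t\ge1$ with $2t\in\Z$.
\item[(G)] (Gale \cite{G}.) Let $r$ be a real function on the vertices of a graph $K$. If $|\sum_{v\in U}r(v)|\le d_K(U)$ for all vertex sets $U$, then $r=\partial z$ for some $z:E(K)\to[-1,1]$.
\item[(I)] (Integrality of network flows.) If $s:E(K)\to[0,1]$ and $\partial s$ is integer valued, then $\partial s=\partial s'$ for some $s':E(K)\to\{0,1\}$.
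\end{enumerate}

We take $C$ sufficiently large, which also makes $m$ large. The elements of $T$ are called {\em labels}. Put
$$L=\log_2m,\qquad\lambda=10^{18}L^3,\qquad\gamma=\frac{32L}\lambda,\qquad\alpha=\frac m{10^7L},\qquad p=\frac1{100L},$$
and let $J$ be the integer with $m/16<2^J\le m/8$.

\subsection{Splitting the graph into pieces}

As long as some component has a nonempty cut with fewer than $\lambda$ edges, delete that cut. Let $R$ be the set of deleted edges and let $P$ be the remaining spanning subgraph. Then $|R|\le\lambda n\le m/100$. The components of $P$ are called {\em pieces}. Each is a single vertex or is $\lambda$-edge-connected, and every edge of $R$ joins two different pieces.

We need an integer flow $y$ on $G$ that is rainbow on $R$ and satisfies
\begin{equation}\label{y}
|y_e|\le\alpha\ \text{ for all }e,\qquad\sum_ey_e\equiv\sigma\pmod2.
\end{equation}
Start with three times the flow of Corollary \ref{lift}, or with the zero flow if $R$ is empty. Its values are $O(\lambda nL)=O(nL^4)$, so they are at most $\alpha-1$ in absolute value when $C$ is large. If $G$ is bipartite, then the sum of its values is even, as is $\sigma$. Otherwise we can correct the parity, if necessary, by adding a unit flow around an odd cycle. The flow stays rainbow on $R$, because its absolute values there were distinct positive multiples of 3.

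Set $x_e=y_e$ for $e\in R$. These values will not change. Hence $\partial x$ will always have sum 0 on each piece, and in particular it vanishes on the one-vertex pieces.

Choose a partition $V(G)=A\cup B$ that maximizes the number of edges of $P$ between $A$ and $B$, with all one-vertex pieces in $A$. Let $H$ consist of these edges. We may assume that they are oriented from $B$ to $A$. Moving the vertices of a set $U$ to their opposite sides cannot enlarge $H$, so
$$d_H(U)\ge d_P(U)/2\quad\text{for all }U.$$
Thus $H$ is $(\lambda/2)$-edge-connected on each piece with more than one vertex. In particular, each $b\in B$ has degree $d_b\ge\lambda/2$ in $H$.

Let $\mathcal U$ be the family of nonempty proper subsets of pieces. By (K), for $s\geq\lambda/2$ a piece has at most $m^{8s/\lambda}\le\exp(\gamma s/4)$ subsets $U\in\mathcal U$ with $d_H(U)=s$. Therefore
\begin{equation}\label{union}
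\sum_{U\in\mathcal U}\exp(-\gamma\,d_H(U))\le m\sum_{s\ge\lambda/2}\exp(-3\gamma s/4)\le m^{-2}.
\end{equation}

A {\em test set} is a nonempty proper subset $Y$ of the set of $A$-vertices of one piece. Let $Y^+$ consist of $Y$ and those $b\in B$ that send more than half of their $H$-edges to $Y$. Put $D(Y)=d_H(Y^+)$. At each $b\in B$, divide the $H$-edges into those that go to $Y$ and those that do not. Call the edges in the smaller group {\em minority edges}, breaking ties arbitrarily. Then $D(Y)$ is the total number of minority edges. The map $Y\mapsto Y^+$ is an injection into $\mathcal U$, so (\ref{union}) gives
\begin{equation}\label{union2}
\sum_{Y}\exp(-\gamma D(Y))\le m^{-2}.
\end{equation}

\subsection{Preparing the exchanges}

At each $b\in B$, pair up the $H$-edges uniformly at random, leaving one unpaired if $d_b$ is odd. Independently give each pair a {\em level}: each of $0,1,\dots,J$ has probability $p$, and with the remaining probability the pair has no level. Let $K_j$ be the multigraph on $A$ that has an edge $uw$ for each pair $\{bu,bw\}$ of level $j$.

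\begin{lemma}\label{pairs}
There is an outcome in which at most $d_b/100$ pairs at each $b\in B$ have a level, and
$$pD(Y)/8\le d_{K_j}(Y)\le D(Y)$$
for all $j$ and all test sets $Y$.
\end{lemma}

\begin{proof}
The expected number of pairs at $b$ that have a level is at most $d_b/200$. So the first property fails at $b$ with probability at most $\exp(-d_b/600)\le m^{-2}$. The upper bound on $d_{K_j}(Y)$ always holds, since a pair that crosses $Y$ contains a minority edge.

Fix $j$ and $Y$. When $d_b$ is odd, regard the unpaired edge as paired with a dummy. If $b$ has $s$ minority edges, we can perform the following trial $\lceil s/2\rceil$ times: take a minority edge whose partner is not yet known, and reveal its partner and the level of the pair. Throughout, at least as many majority edges as minority edges remain unrevealed at $b$. So, given the past, the partner is a majority edge with probability at least $1/2$. Each trial therefore produces an edge of $K_j$ leaving $Y$ with conditional probability at least $p/2$.

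There are at least $D(Y)/2$ trials in all. By Chernoff's inequality, the lower bound fails with probability at most $\exp(-pD(Y)/32)\le\exp(-\gamma D(Y))$. Now sum over $Y$ using (\ref{union2}), and over the at most $L$ levels.
\end{proof}

Fix such an outcome. A pair of level $j$ is given the {\em gap} $2^j$. Let $2^h$ be the least power of 2 that is at least $300\alpha$, so that $2^h<600\alpha\le m/8$. At each $b\in B$, choose $h+\lceil d_b/100\rceil$ of the pairs without a level and call them {\em balancing pairs}. Give $h$ of them the gaps $1,2,\dots,2^{h-1}$, and give the others the gap $2^h$. A pair with a gap is called {\em special}. There are at most $3d_b/100$ special pairs at $b$. The edges of $P$ in no special pair are called {\em free}.

\begin{lemma}\label{parity}
The labels not used on $R$ can be distributed among the edges of $P$ so that each special pair with gap $g$ receives two labels $a,a+g$, and the labels on the edges of $G$ at each $b\in B$ have an even sum.
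\end{lemma}

\begin{proof}
Label the special pairs greedily from $\{1,\dots,m-1\}$. There are at least $7m/8-1$ candidates for $a$. At most $7m/100$ labels have been used, including those on $R$, and each of them excludes at most two candidates. So this succeeds, and at least $2m/5$ labels of each parity remain.

At each $b\in B$, mark two free $H$-edges, and give one an odd label and the other an even label. Next label the edges of $P$ outside $H$, so that the sum of their labels has the same parity as the sum of $y$ over them. If there are any such edges, this is done by keeping back a label of each parity for the last one. Label the remaining edges arbitrarily.

Every edge of $G$ outside the cut $\delta(B)$ lies in $R$ or in $P\setminus H$. So the labels outside $\delta(B)$ have the same total parity as $y$ has there. By (\ref{y}), the same is then true on $\delta(B)$. Since $y$ is a flow, the labels on $\delta(B)$ have an even sum. Hence the number of $b\in B$ whose incident labels have an odd sum is even. Match these vertices in pairs $b,b'$, and exchange the odd marked label at $b$ with the even marked label at $b'$.
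\end{proof}

\subsection{Removing the error}

Each free edge and each special pair now receives a sign $\varepsilon=\pm1$. A free edge takes the value $\varepsilon$ times its label. A special pair with labels $a,a+g$ has a {\em mean value} and two {\em states}, as follows.
$$
\begin{array}{|l|c|c|}\hline
&\text{mean value}&\text{states}\\ \hline
\text{pair with a level}&\varepsilon\,(a+g/2,\ a+g/2)&\text{mean}\pm(g/2,\,-g/2)\\ \hline
\text{balancing pair}&\varepsilon\,(a+g/2,\ -a-g/2)&\text{mean}\pm(g/2,\ g/2)\\ \hline
\end{array}
$$
In either state, the two edges carry integers with absolute values $a$ and $a+g$. So it remains to choose the signs and states to make $\partial x=0$. A pair whose state is not yet chosen is held at its mean value.

\medskip\noindent{\bf The signs.} Choose the signs independently and uniformly, and let $U\in\mathcal U$. The contribution of $P$ to $\partial x(U)$ is a sum of at most $2d_H(U)$ independent symmetric terms, each of absolute value at most $3m$. By Hoeffding's inequality, it exceeds $\alpha d_H(U)$ in absolute value with probability at most
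$$2\exp\Bigl(-\frac{\alpha^2d_H(U)}{36m^2}\Bigr)\le2\exp(-\gamma\,d_H(U)).$$
By (\ref{union}), we can fix the signs so that this happens for no $U$.

Since $y$ is a flow, the contribution of $R$ to $\partial x(U)$ is the negative of the contribution of $P$ to $\partial y(U)$. By (\ref{y}), it is at most $2\alpha d_H(U)$ in absolute value. Thus
\begin{equation}\label{start}
|\partial x(U)|\le3\alpha\,d_H(U)\qquad(U\in\mathcal U).
\end{equation}

\noindent{\bf The vertices of $B$.} Let $b\in B$. The states of pairs with a level do not affect $\partial x(b)$. A balancing pair at $b$ with gap $g$ changes it by $\pm g$. Let $\Sigma_b$ be the sum of the gaps of the balancing pairs at $b$. Then $\Sigma_b\ge3\alpha d_b$, and the subset sums of these gaps include every integer from $0$ to $\Sigma_b$. So the possible changes are all the integers in $[-\Sigma_b,\Sigma_b]$ that have the parity of $\Sigma_b$.

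By Lemma \ref{parity}, every choice of states makes $\partial x(b)$ an even integer. By (\ref{start}), its present absolute value is at most $3\alpha d_b$. We can therefore choose the states of the balancing pairs so that $\partial x(b)=0$ for all $b\in B$.

This changes $x$ only on $H$, and by at most $300\alpha$ on each edge. As $\partial x$ now vanishes on $B$, every test set satisfies
$$|\partial x(Y)|=|\partial x(Y^+)|\le303\,\alpha D(Y)\le2^Jp\,D(Y)/16.$$

\noindent{\bf The vertices of $A$.} We choose the states at levels $j=J,J-1,\dots,0$ in turn. Just before level $j$ is treated, we will have
\begin{equation}\label{invariant}
|\partial x(Y)|\le2^jp\,D(Y)/16\quad\text{for all test sets }Y.
\end{equation}
We have just seen this for $j=J$. With a suitable orientation of $K_j$, a choice of states at level $j$ is a function $z:E(K_j)\to\{-1,1\}$, and its effect is to add $2^{j-1}\partial z$ to $\partial x$.

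By (\ref{invariant}) and Lemma \ref{pairs}, $|\partial x(Y)|\le2^{j-1}d_{K_j}(Y)$ for all test sets. Also, $\partial x$ has sum 0 on the $A$-vertices of each piece. Adding over the pieces shows that the same inequality holds for every $Y\subseteq A$. So (G) gives a function $z^*:E(K_j)\to[-1,1]$ with
$$\partial x+2^{j-1}\partial z^*=0.$$

Suppose that $j\ge1$. Choose the values of $z$ independently from $\{-1,1\}$, with expectations $z^*$. The new value of $\partial x(Y)$ is a sum of at most $D(Y)$ independent terms of mean 0, each confined to an interval of length $2^j$. By Hoeffding's inequality, it exceeds $2^{j-1}pD(Y)/16$ in absolute value with probability at most
$$2\exp(-p^2D(Y)/512)\le2\exp(-\gamma D(Y)).$$
By (\ref{union2}), some choice of $z$ gives (\ref{invariant}) for $j-1$.

Suppose finally that $j=0$. Let $x'$ be obtained by putting every pair of level 0 in the state $-1$. Then $x'$ is integer valued. The function $s=(z^*+1)/2$ takes values in $[0,1]$ and satisfies $\partial s=-\partial x'$. By (I), some $s':E(K_0)\to\{0,1\}$ satisfies the same equation. The states $z=2s'-1$ make $\partial x=0$. This proves Proposition \ref{labels}. \qed

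\begin{proof}[Proof of Theorem \ref{integer}]
Necessity is Lemma \ref{necessary}. For (a), apply Proposition \ref{labels} with $T=\{1,\dots,m\}$, whose sum is even exactly when $m\equiv0,3\pmod4$. For (b), use whichever of the two sets $T$ has an even sum, and reduce modulo $2m+1$. The result is a current assignment, because $m+1\equiv-m$.
\end{proof}

\section{Conclusion}\label{s5}

The table summarizes what we have proved for a graph, or a skeleton, with $n$ vertices (rows and columns) and $m$ edges (filled cells).

\begin{center}
\small
\begin{tabular}{|l|l|l|}\hline
hypothesis&values&result\\ \hline\hline
9-edge-connected, $m\ge m_0$&any abelian group&assignments exist, and there are\\
(Theorem \ref{main})&of order $2m+1$&$(1+o(1))2^mm!/(2m+1)^{n-1}$ of them\\ \hline
$m\ge Cn(\log_2m)^5$&$\Z_{2m+1}$&exist iff no cut has size 1 or 2\\ \cline{2-3}
(Theorem \ref{integer})&$\pm1,\dots,\pm m$ in $\Z$&exist iff no cut has size 1 or 2 and,\\
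&&if bipartite, $m\equiv0,3\pmod4$\\ \hline
\end{tabular}
\end{center}

The constants $m_0$ and $C$ are very large, so the explicit constructions are still needed for small arrays and short lines. The faces in Corollary \ref{embed} may repeat vertices. By recent work of Kuang and Wang \cite{KW} and of Nguyen, Tran and Vu \cite{NTV}, every sufficiently long line of a Heffter array has an ordering with distinct partial sums. We have not shown that these orderings can be chosen to form a single embedding.

The main question left open concerns sparse graphs of edge-connectivity between 3 and 8. For a $k$-edge-connected graph, the argument of Section \ref{s2} produces an exponent just below $k/4$ in Lemma \ref{sum}, and that lemma needs an exponent greater than 2. A further idea is therefore required. We conjecture that every 3-edge-connected graph with a sufficiently large number $m$ of edges has a current assignment over $\Z_{2m+1}$.

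\end{document}
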